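\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ds}{ds}
\allowdisplaybreaks

\begin{document}

\title{On the generalized doubling relations for Euler sums and their duality with double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\"umlein, Broadhurst and Vermaseren introduced the generalized doubling relations, one depth at a time, because the double shuffle and doubling relations do not suffice for alternating Euler sums. We give a closed formula for these relations in every depth. We prove that, together with their boundary cases, they generate exactly the ideal which is dual, under $t\mapsto(1-t)/(1+t)$, to the ideal of regularized double shuffle relations with an alternating factor of depth one. Both families come from one identity for iterated integrals attached to a pair of M\"obius transformations. The completeness conjecture for these relations is not proved here.
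\end{abstract}

\section{Introduction}\label{sec-1}

For $k_1,\ldots,k_r\in\mathbb{Z}_{\geq1}$ and $\epsilon_1,\ldots,\epsilon_r\in\{\pm1\}$ with $(k_r,\epsilon_r)\neq(1,1)$, the Euler sum of weight $k_1+\cdots+k_r$ and depth $r$ is
\begin{equation}\label{1-1}
\sum_{0<n_1<\cdots<n_r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}}.
\end{equation}
It is denoted by $\zeta(k_1,\ldots,k_r)$, with a bar over $k_i$ if $\epsilon_i=-1$. Put
\[
x=\frac{dt}{t},\qquad y_+=\frac{dt}{1-t},\qquad y_-=-\frac{dt}{1+t},
\]
and let $I(w)$ be the iterated integral of a word $w$ from $0$ to $1$, the first letter being nearest to $0$. Then \eqref{1-1} equals
\begin{equation}\label{1-2}
I(y_{\sigma_1}x^{k_1-1}\cdots y_{\sigma_r}x^{k_r-1})
=\sum_{0=n_0<n_1<\cdots<n_r}\ \prod_{i=1}^r\frac{\sigma_i^{n_i-n_{i-1}}}{n_i^{k_i}}
\qquad(\sigma_i=\epsilon_i\cdots\epsilon_r).
\end{equation}

Three families of relations among these numbers are classical. The regularized double shuffle relations compare products of series with products of integrals (see \cite{AK,IKZ,Racinet}). The doubling relations come from $t\mapsto t^2$. The duality relations come from $t\mapsto(1-t)/(1+t)$ (see \cite{BBBL}). They state that $I(\tau w)=I(w)$ for convergent words, where $\tau$ is the anti-automorphism given by
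\begin{equation}\label{tau}
\tau x=y_+-y_-,\qquad \tau y_+=x+y_-,\qquad \tau y_-=y_-.
\end{equation}
Unlike the first two families, duality does not respect the depth.

Broadhurst \cite{Broadhurst} conjectured the number of irreducible Euler sums in each weight and depth, and Deligne \cite{Deligne} proved the motivic form of this conjecture. Hirose and Sato \cite{HS} later constructed a complete system of motivic relations from hyperlogarithms with a moving singularity.

The relations used to tabulate Euler sums are of a different kind. Bl\"umlein, Broadhurst and Vermaseren \cite[Section 4]{BBV} found that the double shuffle and doubling relations no longer suffice in weight $11$. Extending a depth two identity of \cite{Broadhurst}, they introduced the \emph{generalized doubling relations}, which are obtained by applying partial fractions such as
\begin{equation}\label{pf}
\frac{1}{(2i+j)j}=\frac{1}{(2i+2j)(2i+j)}+\frac{1}{(2i+2j)j}
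\end{equation}
repeatedly until only Euler sums remain. They conjectured that the enlarged system is complete. Charlton and Keilthy \cite{CK} used the depth two relation, and its motivic lift, in their evaluation of $\zeta(2,\ldots,2,4,2,\ldots,2)$.

This construction leaves two questions, to which we know of no answer in the literature. Is there one formula for the relations in all depths? Are they consequences of the three classical families?

In this paper we answer both questions affirmatively. Let $v\mapsto\bar v$ be the automorphism with $\bar x=-x$ and $\bar y_\pm=y_\pm+x$. For a word $w$ we put
\begin{equation}\label{G}
G(w)=\sum_{w=uv}u\,(y_++y_-)\,\bar v-\sum_{w=uy_\sigma v}u\,y_\sigma^2\,\bar v-w\,y_+,
\end{equation}
where $u$ and $v$ may be empty, and we extend $G$ linearly. We show that the partial fraction procedure yields, in every depth, the relations
\begin{equation}\label{GDR}
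I\bigl(\reg G(x^p\sh w)\bigr)=0\qquad(p\geq1),
\end{equation}
where $\sh$ is the shuffle product and $\reg$ is the shuffle regularization. We then show that $G$ is the conjugate by $\tau$ of the harmonic multiplication by $\zeta(\bar1)$.

Two limitations should be stated. First, the relations of \cite{BBV} are specified by a procedure. We carry out such a procedure in arbitrary depth and take its output as the definition. In depth two this is the known relation, but we have not compared it term by term with the longer expressions of \cite{BBV} in higher depth. Secondly, we do not prove the completeness conjecture.

In Section \ref{sec-2}, we fix the notation and state two lemmas on regularization.

In Section \ref{sec-3}, we attach a relation among iterated integrals to a pair of elements of $\GL_2(\mathbb{C})$ (see Theorem \ref{thm:vanish}) and determine how it transforms (see Theorem \ref{thm:trans}). This also gives doubling relations at other roots of unity (see Example \ref{ex:level}).

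In Section \ref{sec-4}, we derive the generalized doubling relations from the series and bring them into the form \eqref{GDR} (see Theorems \ref{thm:series} and \ref{thm:closed}).

In Section \ref{sec-5}, we prove their duality with the double shuffle relations (see Theorem \ref{thm:main}).

Section \ref{sec-6} contains the proofs of the two lemmas.

\section{Preliminaries}\label{sec-2}

Let $\HH=\mathbb{Q}\langle x,y_+,y_-\rangle$. Powers of letters always refer to concatenation. Let $\partial_0$ remove an initial $x$ from a word, and let $\partial_1$ remove a final $y_+$. Each of them sends all other words to $0$. They are commuting derivations for $\sh$. We put
\[
\HH^1=\ker\partial_0,\qquad \HH^0=\ker\partial_0\cap\ker\partial_1.
\]
Then $\HH^0$ is spanned by the convergent words, and $I:(\HH^0,\sh)\to\mathbb{R}$ is a ring homomorphism. As shuffle algebras,
\begin{equation}\label{poly}
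\HH=\HH^1[x]=\HH^0[x,y_+]
\end{equation}
(see \cite{AK,IKZ}), and $\partial_0$, $\partial_1$ are the partial derivatives with respect to $x$, $y_+$. Let $\reg_0:\HH\to\HH^1$ and $\reg:\HH\to\HH^0$ be the constant term maps of these two polynomial rings. Note that $\reg=\reg\circ\reg_0$.

By \eqref{tau}, $\tau$ is an involutive automorphism of $(\HH,\sh)$ satisfying
\begin{equation}\label{taud}
\tau\partial_0\tau=\partial_1,\qquad \tau(\HH^0)=\HH^0.
\end{equation}

Let $u\mapsto\tilde u$ be the automorphism which fixes $x$ and interchanges $y_+$ and $y_-$. We need the harmonic product only when one factor is $y_-x^m$ $(m\geq0)$. For a word $w\in\HH^1$ it is
\begin{equation}\label{harm}
y_-x^m*w=\sum_{w=uy_\sigma v}\tilde u\,y_{-\sigma}x^m(x+y_\sigma)\,v+\tilde w\,y_-x^m.
\end{equation}
Indeed, when \eqref{1-2} is multiplied by $\sum_N(-1)^NN^{-m-1}$, either $n_{i-1}<N\leq n_i$ for some $i$ or $N>n_r$, and the signs of all gaps below $N$ are reversed. We write
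\[
\ds_m(w)=y_-x^m*w-y_-x^m\sh w,
\]
and denote by $\mathfrak{D}$ the ideal of $(\HH^0,\sh)$ generated by all $\reg\ds_m(w)$ with $m\geq0$ and $w\in\HH^1$. The regularized double shuffle relations \cite{AK,Racinet} state that $I(\reg(u*w-u\sh w))=0$ for $u\in\HH^0$ and $w\in\HH^1$. In particular,
\begin{equation}\label{RDS}
I(\mathfrak{D})=0.
\end{equation}

For a linear form $z$ in commuting indeterminates, we put
\[
[z]=\sum_{n\geq0}z^nx^n,
\]
so that $[0]=1$. Linear maps act on such series coefficientwise. The next two lemmas are proved in Section \ref{sec-6}.

\begin{lemma}\label{lm:shift}
Let $a_1,\ldots,a_r$ be linear combinations of $x,y_+,y_-$. Then
\begin{equation}\label{shift}
[c]\sh\bigl([z_0]a_1[z_1]\cdots a_r[z_r]\bigr)=[z_0+c]a_1[z_1+c]\cdots a_r[z_r+c].
\end{equation}
If $a_1\in\mathbb{Q}y_++\mathbb{Q}y_-$, then
\begin{equation}\label{regshift}
\reg_0\bigl([z_0]a_1[z_1]\cdots a_r[z_r]\bigr)=a_1[z_1-z_0]\cdots a_r[z_r-z_0].
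\end{equation}
\end{lemma}

\begin{lemma}\label{lm:ideal}
Let $\mathcal{M}\subset\HH$ be a subspace stable under $\partial_0$ and $\partial_1$, and let $(\mathcal{M})$ be the ideal of $(\HH,\sh)$ which it generates. Then $(\mathcal{M})\cap\HH^0$ is the ideal of $(\HH^0,\sh)$ generated by $\reg\mathcal{M}$.
\end{lemma}

\section{Relations associated with $\GL_2(\mathbb{C})$}\label{sec-3}

Put $\omega_a=dt/(t-a)$ for $a\in\mathbb{C}$, and $\omega_\infty=0$. Let $\mathfrak{A}$ be the free associative $\mathbb{Q}$-algebra on the $\omega_a$ $(a\in\mathbb{C})$. It contains $\HH$, with $x=\omega_0$ and $y_\pm=-\omega_{\pm1}$. A matrix $h\in\GL_2(\mathbb{C})$ acts on $\widehat{\mathbb{C}}=\mathbb{C}\cup\{\infty\}$ as a M\"obius transformation. Pulling back forms gives the automorphism $h^*$ of $\mathfrak{A}$ with
\begin{equation}\label{pull}
h^*\omega_a=\omega_{h^{-1}a}-\omega_{h^{-1}\infty}\qquad(a\in\widehat{\mathbb{C}}).
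\end{equation}
We have $(hf)^*=f^*h^*$. Let $\rho$ be the anti-automorphism of $\mathfrak{A}$ with $\rho\,\omega_a=-\omega_a$.

\begin{definition}\label{def:R}
Let $f,g\in\GL_2(\mathbb{C})$ define distinct transformations, and let $p,q\in\widehat{\mathbb{C}}$. For a word $w$ in the $\omega_a$ we put
\begin{equation}\label{R}
\begin{split}
R(w;f,g;p,q)={}&\sum_{w=uv}(f^*u)\;d\log(ft-gt)\;(g^*v)-\sum_{w=u\omega_av}f^*(u\omega_a)\,g^*(\omega_av)\\
&-g^*(\omega_{fp}\,w)-f^*(w\,\omega_{gq}).
\end{split}
\end{equation}
This is extended linearly to $w\in\mathfrak{A}$.
\end{definition}

\begin{theorem}\label{thm:vanish}
Let $w=\omega_{a_1}\cdots\omega_{a_n}$, and let $\gamma:[0,1]\to\mathbb{C}$ be a smooth path from $p$ to $q$. Assume that $f\gamma$ and $g\gamma$ are disjoint paths in $\mathbb{C}\setminus\{a_1,\ldots,a_n\}$. Then the iterated integral of $R(w;f,g;p,q)$ along $\gamma$ vanishes.
\end{theorem}

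\begin{proof}
Write $I_\alpha^\beta$ for the iterated integral along $\gamma|_{[\alpha,\beta]}$. On the triangle $0\leq\alpha\leq\beta\leq1$, put $s=f\gamma(\alpha)$, $t=g\gamma(\beta)$ and
\[
\Theta=\Bigl(\sum_{w=uv}I_0^\alpha(f^*u)\,I_\beta^1(g^*v)\Bigr)\frac{ds-dt}{s-t}.
\]
This is a smooth $1$-form by the assumption. Arnold's relation
\[
\Bigl(\frac{ds}{s-a}-\frac{dt}{t-a}\Bigr)\wedge\frac{ds-dt}{s-t}=\frac{ds}{s-a}\wedge\frac{dt}{t-a}
\]
gives
\[
d\Theta=\sum_{w=u\omega_av}I_0^\alpha(f^*u)\,I_\beta^1(g^*v)\,\frac{ds}{s-a}\wedge\frac{dt}{t-a}.
\]
Hence the integral of $d\Theta$ over the triangle is the value of $I_0^1$ on the second sum in \eqref{R}.

The boundary runs from $(0,0)$ to $(1,1)$, then to $(0,1)$, and back to $(0,0)$. The integral of $\Theta$ over the first side is the value of $I_0^1$ on the first sum in \eqref{R}. The other two sides give $-I_0^1(f^*(w\omega_{gq}))$ and $-I_0^1(g^*(\omega_{fp}w))$. Stokes' theorem completes the proof.
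\end{proof}

We use two matrices so that interchanging the variables $s$ and $t$ is a visible symmetry. Komori and Tsumura \cite[Section 4]{KT} use this device for a double integral whose kernel has the same denominator.

\begin{theorem}[Transformation formulas]\label{thm:trans}
For $w\in\mathfrak{A}$ and $h\in\GL_2(\mathbb{C})$,
\begin{align}
h^*R(w;f,g;p,q)&=R(w;fh,gh;h^{-1}p,h^{-1}q),\label{T1}\\
\rho R(w;f,g;p,q)&=-R(\rho w;g,f;q,p),\label{T2}\\
R(w;hf,hg;p,q)&=R(h^*w;f,g;p,q).\label{T3}
\end{align}
\end{theorem}

\begin{proof}
Formula \eqref{T1} holds term by term. Reversing all words in \eqref{R} interchanges $(f,p)$ and $(g,q)$. The sign in \eqref{T2} appears because each term has one letter more than $w$.

For \eqref{T3}, put $e=h^{-1}\infty$ and $w'=h^*w$. Then
\begin{equation}\label{T3a}
d\log(hft-hgt)=d\log(ft-gt)-f^*\omega_e-g^*\omega_e.
\end{equation}
Let $K$ be the linear map with $K\omega_a=\omega_a\otimes\omega_a$. For $\eta=h^*\omega_a$, formula \eqref{pull} gives
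\begin{equation}\label{T3b}
\eta\otimes\eta=K\eta-\eta\otimes\omega_e-\omega_e\otimes\eta.
\end{equation}
We apply \eqref{T3a} to the first sum in $R(w;hf,hg;p,q)$, \eqref{T3b} to the second sum, and \eqref{pull} to the last two terms. With sums over factorizations extended linearly to $w'$, the difference of the two sides of \eqref{T3} becomes
\begin{align*}
&-\sum_{w'=uv}(f^*u)(f^*\omega_e+g^*\omega_e)(g^*v)
+\sum_{\substack{w'=uv\\u\neq1}}(f^*u)(g^*\omega_e)(g^*v)\\
&\qquad+\sum_{\substack{w'=uv\\v\neq1}}(f^*u)(f^*\omega_e)(g^*v)
+g^*(\omega_ew')+f^*(w'\omega_e).
\end{align*}
The last two terms supply the omitted cases $u=1$ and $v=1$, so the total is $0$.
\end{proof}

\begin{example}\label{ex:level}
Let $f=1$ and $gt=\xi^2/t$ with $|\xi|=1$. Then
\[
d\log(t-gt)=\omega_\xi+\omega_{-\xi}-\omega_0,\qquad g^*\omega_a=\omega_{\xi^2/a}-\omega_0.
\]
In $R(w;1,g;0,1)$, the terms in which the extra letter is $\omega_0$ cancel. We are left with
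\begin{equation}\label{level}
R(w;1,g;0,1)=\sum_{w=uv}u\,(\omega_\xi+\omega_{-\xi})\,g^*v-\sum_{\substack{w=u\omega_av\\a\neq0}}u\,\omega_a\omega_{\xi^2/a}\,g^*v-w\,\omega_{\xi^2}.
\end{equation}

Suppose that $\xi\neq\pm1$ and that $w=\omega_{a_1}\cdots\omega_{a_n}$ with $|a_i|\in\{0,1\}$, $a_1\neq0$ and $a_n\neq\xi^2$. Then every word in \eqref{level} is convergent on $[0,1]$. Moreover the integrals of $R(w;1,g;0,1)$ and $R(w;1,g;\varepsilon,1-\varepsilon)$ along $[\varepsilon,1-\varepsilon]$ differ by $O(\varepsilon|\log\varepsilon|^n)$. By Theorem \ref{thm:vanish}, the integral of \eqref{level} from $0$ to $1$ vanishes. If $\xi$ and the nonzero $a_i$ are roots of unity, this is a relation among cyclotomic multiple zeta values whose depth exceeds that of $w$ by at most one.

For $\xi=1$ we write $\iota t=1/t$. Then $\iota^*v=\bar v$ on $\HH$, and \eqref{level} becomes
\begin{equation}\label{RG}
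R(w;1,\iota;0,1)=-G(w)\qquad(w\in\HH).
\end{equation}
\end{example}

\begin{example}\label{ex:minus}
Let $\nu t=-t$. Then $\nu^*u=\tilde u$ on $\HH$ and $d\log(\nu t-t)=x$. For a word $w\in\HH$,
\[
R(w;\nu,1;0,1)=\sum_{w=uv}\tilde uxv-\sum_{w=uxv}\tilde ux^2v+\sum_{w=uy_\sigma v}\tilde uy_{-\sigma}y_\sigma v-xw+\tilde wy_-.
\]
The terms of the first sum in which $u$ is empty or ends in $x$ cancel. Hence $R(w;\nu,1;0,1)=F(w)$, where
\begin{equation}\label{F}
F(w)=\sum_{w=uy_\sigma v}\tilde u\,y_{-\sigma}(x+y_\sigma)\,v+\tilde w\,y_-.
\end{equation}
By \eqref{harm}, $F(w)=y_-*w$ for $w\in\HH^1$.
\end{example}

For $\iota$ and $\nu$ the two paths share an endpoint, so Theorem \ref{thm:vanish} does not apply. Below we use only the algebraic identities \eqref{RG} and \eqref{F}.

\section{Generalized doubling relations in arbitrary depth}\label{sec-4}

Fix $r\geq0$ and signs $\sigma_1,\ldots,\sigma_r$, and write $y_i=y_{\sigma_i}$. Let $\lambda,X_1,\ldots,X_r$ be indeterminates. Put $X_0=0$ and $X_i'=2\lambda-X_i$. For $0\leq j\leq r$, let
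\[
P_j=y_1[X_1]\cdots y_j[X_j],\qquad
Q_j=[X_j']\,\bar y_{j+1}[X_{j+1}']\cdots\bar y_r[X_r'].
\]
We define
\begin{align*}
E_j&=P_j\,(y_++y_-)\,Q_j&&(0\leq j\leq r),\\
Z_j&=P_{j-1}\,y_j[\lambda]y_j\,Q_j&&(1\leq j\leq r),\\
Z_{r+1}&=P_r\,y_+[\lambda],
\end{align*}
and
\begin{equation}\label{D}
D=\sum_{j=0}^rE_j-\sum_{j=1}^{r+1}Z_j.
\end{equation}
The coefficients of $D$ lie in $\HH^1$ and have depth at most $r+1$.

For $M\in\mathbb{Z}_{\geq1}$, let $L_M:\HH^1\to\mathbb{Q}$ be the linear map given by the series \eqref{1-2} restricted to $n_r<M$. If $n$ is the last summation variable of a word, then appending $y_\sigma[X]$ adjoins a variable $m>n$ with the factor $\sigma^{m-n}/(m-X)$. Appending $\bar y_\sigma[X]$ to a nonempty word does the same with $m\geq n$.

Thus $E_r$ generates the sums of depth $r+1$ whose two largest variables have the same parity. These are the sums to which \eqref{pf} is applied. The following proof records the whole procedure as one telescoping sum, in the manner of the connected sums of Seki and Yamamoto \cite{SY}.

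\begin{theorem}[Doubling relations]\label{thm:series}
For $M\in\mathbb{Z}_{\geq1}$,
\begin{equation}\label{finite}
L_M(D)=-\sum_{0=n_0<n_1<\cdots<n_r<M}\ \prod_{i=1}^r\frac{\sigma_i^{n_i-n_{i-1}}}{n_i-X_i}\sum_{(M+n_r)/2\leq N<M}\frac{1}{N-\lambda}.
\end{equation}
In particular, the coefficient in $L_M(D)$ of any monomial divisible by $\lambda$ tends to $0$ as $M\to\infty$.
\end{theorem}

\begin{proof}
For $1\leq j\leq r$, $L_M(Z_j)$ is the sum of
\[
\prod_{i<j}\frac{\sigma_i^{n_i-n_{i-1}}}{n_i-X_i}\cdot
\frac{\sigma_j^{m_j-n_{j-1}}}{(N-\lambda)(m_j-X_j')}\cdot
\prod_{i>j}\frac{\sigma_i^{m_i-m_{i-1}}}{m_i-X_i'}
\]
over $0=n_0<\cdots<n_{j-1}<N<m_j\leq\cdots\leq m_r<M$. Let $V_j$ be the part of this sum with $m_j<2N-n_{j-1}$. Similarly, $L_M(Z_{r+1})$ is a sum over $n_0<\cdots<n_r<N<M$, and we let $V_{r+1}$ be its part with $2N-n_r\geq M$. Put $V_0=0$. We claim that
\begin{equation}\label{step}
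L_M(Z_j)-V_j=L_M(E_{j-1})-V_{j-1}\qquad(1\leq j\leq r+1).
\end{equation}

On the left-hand side put $m_{j-1}=2N-n_{j-1}$. The range of summation becomes
\[
n_0<\cdots<n_{j-1}<m_{j-1}\leq\cdots\leq m_r<M,\qquad m_{j-1}\equiv n_{j-1}\pmod2.
\]
By the congruence, $n_{j-1}$ may be replaced by $m_{j-1}$ in the exponent of any sign. For $j=1$, the claim now follows from $1/(N-\lambda)=2/(m_0-X_0')$.

For $j\geq2$, we have $(n_{j-1}-X_{j-1})+(m_{j-1}-X_{j-1}')=2(N-\lambda)$. This gives the generating form of \eqref{pf}:
\[
\frac{1}{(n_{j-1}-X_{j-1})(N-\lambda)}
=\frac{2}{(n_{j-1}-X_{j-1})(m_{j-1}-X_{j-1}')}-\frac{1}{(N-\lambda)(m_{j-1}-X_{j-1}')}.
\]
The first term contributes $L_M(E_{j-1})$. In the second term we use $N$ and $m_{j-1}$ as summation variables. The condition $n_{j-2}<n_{j-1}<N$ then reads $N<m_{j-1}<2N-n_{j-2}$, so this term contributes $-V_{j-1}$. This proves \eqref{step}.

Summing \eqref{step} over $j$ gives $L_M(D)=-V_{r+1}$, which is \eqref{finite}. A coefficient of degree $p$ in $\lambda$ on the right-hand side is $O(M^{-p}(1+\log M)^r)$, and the last assertion follows.
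\end{proof}

\begin{definition}\label{def:GDR}
Let $w=y_1x^{k_1-1}\cdots y_rx^{k_r-1}$ and $p\geq0$. We denote by $D_p(w)$ the coefficient of $\lambda^pX_1^{k_1-1}\cdots X_r^{k_r-1}$ in $D$. The \emph{generalized doubling relations} are the elements $\reg D_p(w)\in\HH^0$ with $p\geq1$.
\end{definition}

\begin{theorem}[Closed formula]\label{thm:closed}
For every word $w\in\HH^1$ and every $p\geq0$,
\begin{equation}\label{closed}
D_p(w)=(-1)^p\reg_0G(x^p\sh w).
\end{equation}
\end{theorem}

\begin{proof}
Put $z_i=X_i-\lambda$ for $0\leq i\leq r$. By \eqref{shift},
\begin{equation}\label{W}
W:=[-\lambda]\sh P_r=[z_0]y_1[z_1]\cdots y_r[z_r].
\end{equation}
Cutting $[z]$ in all possible ways gives $[z]\otimes[z]$, and $\overline{[z]}=[-z]$. Hence \eqref{G} yields
\begin{align*}
G(W)={}&\sum_{j=0}^r[z_0]y_1\cdots y_j[z_j]\,(y_++y_-)\,[-z_j]\bar y_{j+1}\cdots\bar y_r[-z_r]\\
&-\sum_{j=1}^r[z_0]y_1\cdots[z_{j-1}]\,y_j[0]y_j\,[-z_j]\bar y_{j+1}\cdots\bar y_r[-z_r]-Wy_+[0].
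\end{align*}
By \eqref{regshift}, $\reg_0$ adds $-z_0=\lambda$ to the entry of every bracket. This sends $z_i$, $-z_i$ and $0$ to $X_i$, $X_i'$ and $\lambda$, respectively. Thus $\reg_0G(W)=D$, and we compare coefficients.
\end{proof}

\begin{example}
For $r=0$ we have $D=(y_++y_-)[2\lambda]-y_+[\lambda]$. This gives $\zeta(k)+\zeta(\bar k)=2^{1-k}\zeta(k)$.

For $r=1$ and $\sigma_1=1$, put $\lambda=(X_1+X_1')/2$ and take the coefficient of $X_1^{b-1}(X_1')^{a-1}$, where $a\geq2$ and $b\geq1$. With $n=a+b$, we recover the depth two relation
\begin{align*}
\zeta(b,a)+\zeta(\bar b,\bar a)={}&\sum_{i=1}^b\binom{n-i-1}{a-1}2^{1+i-n}\zeta(i,n-i)-\binom{n-1}{b}2^{1-n}\zeta(n)\\
&+\sum_{i=1}^a\binom{n-i-1}{b-1}\Bigl\{(2^{1+i-n}-1)\zeta(n-i,i)-\zeta(\overline{n-i},i)\Bigr\},
\end{align*}
in which the two divergent sums are regularized. In any depth, the same substitution $\lambda=(X_r+X_r')/2$ solves the relations for the coefficients of $E_r$.
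\end{example}

\section{Duality with the double shuffle relations}\label{sec-5}

\begin{lemma}\label{lm:conj}
We have $G=\tau F\tau$ on $\HH$.
\end{lemma}

\begin{proof}
Let $ht=(1-t)/(1+t)$. Then $h$ interchanges $0$ and $1$, we have $\iota h=h\nu$ as transformations, and $\tau=\rho h^*$ on $\HH$. Using \eqref{RG}, \eqref{T1}, \eqref{T3} and \eqref{T2} in this order, we obtain
\begin{align*}
\tau G(w)&=-\rho h^*R(w;1,\iota;0,1)=-\rho R(w;h,h\nu;1,0)\\
&=-\rho R(h^*w;1,\nu;1,0)=R(\tau w;\nu,1;0,1).
\end{align*}
The last expression is $F(\tau w)$ by Example \ref{ex:minus}.
\end{proof}

The right-hand side of \eqref{finite} need not tend to $0$ in degree $p=0$, so this boundary case requires a correction by products. For $w\in\HH$ we put
\begin{equation}\label{calG}
\mathcal{G}(w)=G(w)-\sum_{j\geq0}(y_--y_+)^jy_-\sh\partial_1^jw.
\end{equation}
Let $\mathfrak{G}$ be the ideal of $(\HH^0,\sh)$ generated by the generalized doubling relations and by the boundary cases $\reg\mathcal{G}(w)$ with $w\in\HH^1$.

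\begin{theorem}[Duality]\label{thm:main}
We have
\[
\mathfrak{G}=\tau(\mathfrak{D}).
\]
\end{theorem}

\begin{proof}
For $w\in\HH$, put
\[
\mathcal{F}(w)=F(w)-\sum_{j\geq0}(-1)^jy_-x^j\sh\partial_0^jw.
\]
Since $\tau((-1)^jy_-x^j)=(y_--y_+)^jy_-$, Lemma \ref{lm:conj} and \eqref{taud} give
\begin{equation}\label{conj}
\mathcal{G}=\tau\mathcal{F}\tau.
\end{equation}
By \eqref{poly}, $\HH$ is spanned by the elements $x^p\sh w$, where $p\geq0$ and $w$ is a word in $\HH^1$.

First we show that $\reg\mathcal{G}(\HH)$ generates $\mathfrak{G}$. For $p\geq1$, the element $\partial_1^j(x^p\sh w)=x^p\sh\partial_1^jw$ is killed by $\reg$. Hence Theorem \ref{thm:closed} gives
\[
\reg\mathcal{G}(x^p\sh w)=(-1)^p\reg D_p(w).
\]
For $p=0$ we obtain the boundary cases.

Secondly we show that $\reg\mathcal{F}(\HH)$ generates $\mathfrak{D}$. With $W$ as in \eqref{W}, formula \eqref{F} gives
\[
F(W)=\sum_{j=1}^r[z_0]\tilde y_1\cdots[z_{j-1}]\,\tilde y_j[0](x+y_j)\,[z_j]y_{j+1}\cdots y_r[z_r]+\widetilde Wy_-[0].
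\]
By \eqref{regshift} and \eqref{harm}, $\reg_0F(W)=y_-[\lambda]*P_r$. Equivalently,
\[
\reg_0F(x^p\sh w)=(-1)^p\,y_-x^p*w.
\]
Furthermore, $\reg_0\partial_0^j(x^p\sh w)$ equals $w$ for $j=p$ and vanishes otherwise. Therefore
\[
\reg\mathcal{F}(x^p\sh w)=(-1)^p\reg\ds_p(w),
\]
and these elements generate $\mathfrak{D}$.

Thirdly we show that $\mathcal{F}$ commutes with $\partial_0$ and $\partial_1$. A word occurring in \eqref{F} begins with $x$ exactly when $w$ does, and $F(xw')=xF(w')$. Hence $\partial_0F=F\partial_0$. A word occurring in \eqref{F} can end in $y_+$ only if $w=w'y_+$. In that case the terms with $v\neq1$ contribute $F(w')-\tilde w'y_-$ to $\partial_1F(w)$, and the term with $v=1$ contributes $\tilde w'y_-$. Hence $\partial_1F=F\partial_1$. The correction term in $\mathcal{F}$ also commutes with both derivations, because $y_-x^j\in\HH^0$.

It follows that $\mathcal{M}=\mathcal{F}(\HH)$ is stable under $\partial_0$ and $\partial_1$. By \eqref{taud} and \eqref{conj}, so is $\tau\mathcal{M}=\mathcal{G}(\HH)$. Applying Lemma \ref{lm:ideal} to both spaces, we conclude that
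\[
\mathfrak{G}=(\tau\mathcal{M})\cap\HH^0=\tau\bigl((\mathcal{M})\cap\HH^0\bigr)=\tau(\mathfrak{D}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Let $A$ be a commutative $\mathbb{Q}$-algebra, and let $Z:(\HH^0,\sh)\to A$ be a homomorphism satisfying the regularized double shuffle relations and the duality $Z\circ\tau=Z$. Then $Z$ satisfies the generalized doubling relations in all weights and depths. In particular \eqref{GDR} holds, and
\begin{equation}\label{log2}
I(G(w))=-\log2\cdot I(w)\qquad(w\in\HH^0).
\end{equation}
\end{corollary}

\begin{proof}
We have $Z(\mathfrak{G})=Z(\tau\mathfrak{D})=Z(\mathfrak{D})=0$. By \eqref{RDS}, this applies to $Z=I$, and \eqref{GDR} follows from Theorem \ref{thm:closed} and \eqref{poly}. For $w\in\HH^0$, formula \eqref{G} shows that $G(w)\in\HH^0$, and $\mathcal{G}(w)=G(w)-y_-\sh w$. Since $I(y_-)=-\log2$, we obtain \eqref{log2}.
\end{proof}

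\begin{example}
For $w=y_+x$, we have
\[
G(w)-y_-\sh w=-y_+^2x-y_+x^2-y_-x^2-2y_-y_+x-2y_+y_-x.
\]
Hence \eqref{log2} states that
\[
\zeta(1,2)+\zeta(3)+\zeta(\bar3)+2\zeta(\bar1,2)+2\zeta(\bar1,\bar2)=0.
\]
This agrees with the known values $\zeta(1,2)=\zeta(3)$, $\zeta(\bar3)=-\frac34\zeta(3)$ and $\zeta(\bar1,2)+\zeta(\bar1,\bar2)=-\frac58\zeta(3)$.
\end{example}

\begin{remark}
By Corollary \ref{cor}, the completeness conjecture of \cite{BBV}, for the relations of Definition \ref{def:GDR}, implies that the three classical families are complete. Theorem \ref{thm:main} also locates the additional information. Duality destroys the depth of an individual Euler sum, but the image of $\mathfrak{D}$ under it contains a family of relations which respects the depth.
\end{remark}

\section{Proofs of Lemmas \ref{lm:shift} and \ref{lm:ideal}}\label{sec-6}

\begin{proof}[Proof of Lemma \ref{lm:shift}]
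Let $a$ be a letter. In a shuffle of $x^n$ with $uav$, each new letter is placed either before or after this occurrence of $a$. Hence
\[
[c]\sh(uav)=([c]\sh u)\,a\,([c]\sh v),
\]
and this formula is linear in $a$. Since $x^m\sh x^n=\binom{m+n}{m}x^{m+n}$, we also have $[c]\sh[z]=[z+c]$. Induction on $r$ gives \eqref{shift}.

The map $\reg_0$ is a shuffle homomorphism with $\reg_0[c]=1$. We may therefore take the shuffle product with $[-z_0]$ before applying it. By \eqref{shift}, the result is the right-hand side of \eqref{regshift}. Its coefficients lie in $\HH^1$, on which $\reg_0$ is the identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:ideal}]
The $i$th shuffle power of a letter $a$ is $i!\,a^i$. Taylor's formula in the polynomial ring \eqref{poly} therefore reads
\[
\reg m=\sum_{i,j\geq0}(-1)^{i+j}\,x^i\sh y_+^j\sh\partial_0^i\partial_1^jm.
\]
For $m\in\mathcal{M}$, the right-hand side lies in $(\mathcal{M})$. This gives one inclusion.

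Conversely, suppose that $w=\sum_ku_k\sh m_k$ lies in $\HH^0$, where $u_k\in\HH$ and $m_k\in\mathcal{M}$. Then $w=\reg w=\sum_k\reg u_k\sh\reg m_k$, which gives the other inclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
T. Arakawa and M. Kaneko, On multiple $L$-values, J. Math. Soc. Japan \textbf{56} (2004), 967--991.

\bibitem{BBV}
J. Bl\"umlein, D. J. Broadhurst and J. A. M. Vermaseren, The multiple zeta value data mine, Comput. Phys. Commun. \textbf{181} (2010), 582--625.

\bibitem{BBBL}
J. M. Borwein, D. M. Bradley, D. J. Broadhurst and P. Lison\v{e}k, Special values of multiple polylogarithms, Trans. Amer. Math. Soc. \textbf{353} (2001), 907--941.

\bibitem{Broadhurst}
D. J. Broadhurst, On the enumeration of irreducible $k$-fold Euler sums and their roles in knot theory and field theory, arXiv:hep-th/9604128.

\bibitem{CK}
S. Charlton and A. Keilthy, Evaluation of the multiple zeta values $\zeta(2,\ldots,2,4,2,\ldots,2)$ via double zeta values, with applications to period polynomial relations and to multiple $t$ values, arXiv preprint (2022).

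\bibitem{Deligne}
P. Deligne, Le groupe fondamental unipotent motivique de $\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, Publ. Math. IH\'ES \textbf{112} (2010), 101--141.

\bibitem{HS}
M. Hirose and N. Sato, The motivic Galois group of mixed Tate motives over $\mathbb{Z}[1/2]$ and its action on the fundamental group of $\mathbb{P}^1\setminus\{0,\pm1,\infty\}$, arXiv:2007.04288.

\bibitem{IKZ}
K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem{KT}
Y. Komori and H. Tsumura, On Arakawa--Kaneko zeta-functions associated with $\GL_2(\mathbb{C})$ and their functional relations, J. Math. Soc. Japan \textbf{70} (2018), 179--213.

\bibitem{Racinet}
G. Racinet, Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e, Publ. Math. IH\'ES \textbf{95} (2002), 185--231.

\bibitem{SY}
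S. Seki and S. Yamamoto, A new proof of the duality of multiple zeta values and its generalizations, Int. J. Number Theory \textbf{15} (2019), 1261--1265.

\end{thebibliography}

\end{document}
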